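# Small Gaps between Primes by Independent Marking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_n$ denote the $n$th prime. The theorem
$$\liminf_{n\to\infty}\frac{p_{n+1}-p_n}{\log p_n}=0\tag{0}$$
is due to Goldston, Pintz, and Yıldırım [4], who also gave a short proof jointly with Motohashi [3]. We give a simpler proof, in which the main terms of the sieve are never evaluated asymptotically. The weight is a variant of that of Maynard [6] and Tao, built from exactly independent random variables. Its main terms are diagonal from the outset, and they are compared by means of a lower bound for one harmonic sum. Apart from Mertens' estimate, the only result quoted is the Bombieri–Vinogradov theorem. The same argument yields the Maynard–Tao theorem that $\liminf(p_{n+m}-p_n)<\infty$ for every $m$. The last section explains what is borrowed from earlier work and what is saved.

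## 1. Sieve Lemma

In this section we construct a non-negative periodic weight and consider two of its means over a full period. The second section converts these means into sums over integers and over primes, and the third compares them.

Fix a set $\mathcal H=\{h_1,\dots,h_k\}$ of $k$ distinct non-negative integers which is *admissible*, that is, which misses a residue class modulo each prime. Fix also $0<\varepsilon<1$. The integer $N$ tends to infinity, and implied constants may depend on any fixed quantity.

For primes $p>k$, define $\alpha_p\in(0,1)$ and $\beta(p)$ by
$$(1-\alpha_p)^k=1-\frac kp,\qquad \beta(p)=\frac{\alpha_p}{1-\alpha_p}.\tag{1.1}$$
Then $\alpha_p=1/p+O(p^{-2})$, and $\alpha_p\ge 1/p$ by Bernoulli's inequality. We may therefore fix $w\ge\max(k,h_1,\dots,h_k)$ so large that
$$\frac1{p-1}\le\beta(p)\le\frac2p\quad(p>w),\qquad \prod_{p>w}\frac{1-\alpha_p}{1-1/p}\ge1-\varepsilon.\tag{1.2}$$
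No factor of this product exceeds $1$. Put
$$W=\prod_{p\le w}p,\qquad P=\prod_{w<p\le N}p.$$
The letters $q,r,r_i,s_i$ always denote divisors of $P$, and $\beta(r)=\prod_{p\mid r}\beta(p)$.

We perform the following experiment, independently for each $p\mid P$.

> Mark each of the pairs $(p,1),\dots,(p,k)$ independently with probability $\alpha_p$. If some pair is marked, select one marked pair $(p,i)$ uniformly at random and put $a_p=-h_i \bmod p$. If none is marked, select $a_p$ uniformly among the $p-k$ classes other than $-h_1,\dots,-h_k \bmod p$.

By (1.1), the second case has probability $(p-k)/p$. By symmetry, the remaining probability $k/p$ is shared equally by the $k$ distinct classes $-h_i$. Thus $a_p$ is uniformly distributed modulo $p$, and the class $a \bmod P$ determined by all the $a_p$ is uniformly distributed modulo $P$. Moreover,
$$p\mid a+h_i\quad\Longrightarrow\quad (p,i)\text{ is marked}.\tag{1.3}$$

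Let $X_{p,i}=-1$ if $(p,i)$ is marked, and $X_{p,i}=\beta(p)$ otherwise. These variables are independent, with mean $0$ and variance $\alpha_p+(1-\alpha_p)\beta(p)^2=\beta(p)$. Hence the products
$$X_{\mathbf r}=\prod_{i=1}^k\prod_{p\mid r_i}X_{p,i},\qquad \mathbf r=(r_1,\dots,r_k),$$
satisfy
$$\mathbb E\,X_{\mathbf r}X_{\mathbf s}=\begin{cases}\beta(r_1)\cdots\beta(r_k)&\text{if }\mathbf r=\mathbf s,\\ 0&\text{otherwise.}\end{cases}\tag{1.4}$$
The components of $\mathbf r$ need not be coprime to one another.

Let $y(\mathbf r)$ be real numbers such that, for some $D\ge1$,
$$|y(\mathbf r)|\le1,\qquad y(\mathbf r)=0\ \text{ if }\ r_1\cdots r_k>D.\tag{1.5}$$
Our weight is the conditional expectation
$$\nu(n)=\mathbb E\left(F^2\mid a\equiv n \bmod P\right),\qquad F=\sum_{\mathbf r}y(\mathbf r)X_{\mathbf r}.\tag{1.6}$$
It is a non-negative function of the integer $n$, with period $P$. Since $a$ is uniformly distributed, the mean of $\nu$ is $\mathbb E F^2$, which by (1.4) equals
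$$I=\sum_{\mathbf r}y(\mathbf r)^2\prod_{j}\beta(r_j).\tag{1.7}$$

Next, let $U_i$ be the event that none of the pairs $(p,i)$, $p\mid P$, is marked. Conditioning on $U_i$ replaces each $X_{p,i}$ by the constant $\beta(p)$ and leaves the joint distribution of the $X_{p,j}$, $j\ne i$, unchanged. By (1.4) again, $\mathbb E(F^2\mid U_i)$ equals
$$J_i=\sum_{r_j\ (j\ne i)}\Big(\sum_{r_i}y(\mathbf r)\beta(r_i)\Big)^2\prod_{j\ne i}\beta(r_j).\tag{1.8}$$
By (1.3), the event $U_i$ implies $(a+h_i,P)=1$. As $F^2\ge0$, it follows that
$$\frac1P\sum_{\substack{n \bmod P\\ (n+h_i,P)=1}}\nu(n)\ \ge\ \Pr(U_i)\,J_i=J_i\prod_{p\mid P}(1-\alpha_p)\ \ge\ (1-\varepsilon)\frac{\varphi(P)}P J_i,$$
where the last step uses (1.2). We have proved:

**Lemma 1.** *The weight (1.6) is non-negative, and for $1\le i\le k$,*
$$\frac1P\sum_{n \bmod P}\nu(n)=I,\qquad \frac1{\varphi(P)}\sum_{\substack{n \bmod P\\ (n+h_i,P)=1}}\nu(n)\ge(1-\varepsilon)J_i.\tag{1.9}$$

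## 2. Passage to Primes

Let $\varpi(n)=\log n$ for prime $n$, and $\varpi(n)=0$ otherwise. Write
$$\Delta(d)=\max_{(c,d)=1}\Bigg|\sum_{\substack{N<n\le2N\\ n\equiv c \bmod d}}\varpi(n)-\frac N{\varphi(d)}\Bigg|.$$
Fix $0<\theta<1$ such that
$$\sum_{d\le N^\theta}\Delta(d)\ll \frac N{(\log N)^C}\quad\text{for every fixed }C>0.\tag{2.1}$$
The Bombieri–Vinogradov theorem [1, Théorème 17] gives (2.1) for every $\theta<1/2$. We suppose that $WD^2\le N^\theta$.

By admissibility, there is a class $b \bmod W$ with $(b+h_i,W)=1$ for all $i$. We write $\sum^*$ for a sum over $N<n\le2N$ with $n\equiv b \bmod W$.

Opening the square in (1.6) gives
$$\nu(n)=\sum_{\mathbf r,\mathbf s}y(\mathbf r)y(\mathbf s)f_{\mathbf r,\mathbf s}(n),\qquad f_{\mathbf r,\mathbf s}(n)=\mathbb E\left(X_{\mathbf r}X_{\mathbf s}\mid a\equiv n \bmod P\right).\tag{2.2}$$
Consider one function $f=f_{\mathbf r,\mathbf s}$ whose coefficient is non-zero, and let $q\le D^2$ be the least common multiple of all the $r_j$ and $s_j$. The experiments at different primes are independent, so $f=\prod_{p\mid q}f_p$, where $f_p(n)$ is the expectation, given $a_p\equiv n \bmod p$, of a non-empty product of variables $X_{p,j}$, possibly with repetitions.

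We always have $|f_p(n)|\le1$. If $n$ lies outside the $k$ classes $-h_j \bmod p$, then no pair $(p,j)$ is marked, so $|f_p(n)|\le\beta(p)\le2/p$. Thus $f$ has period $q$, and
$$\sum_{c \bmod q}|f(c)|\le(k+2)^{\omega(q)},\tag{2.3}$$
where $\omega(q)$ is the number of prime factors of $q$.

We split $\sum^*$ into classes $c \bmod q$. Each class contains $N/(Wq)+O(1)$ terms. The sum of $\varpi(n+h_i)$ over a class vanishes if $(c+h_i,q)>1$, because $n+h_i>N\ge q$. Otherwise it equals $N/\varphi(Wq)+O(E_q)$, where $E_q=\Delta(Wq)+\log N$; the logarithm accounts for the shift of the range by $h_i$. Hence
$$\begin{aligned}
{\sum}^* f(n)&=\frac NW\cdot\frac1q\sum_{c \bmod q}f(c)+O\big((k+2)^{\omega(q)}\big),\\
{\sum}^*\varpi(n+h_i)f(n)&=\frac N{\varphi(W)}\cdot\frac1{\varphi(q)}\sum_{\substack{c \bmod q\\(c+h_i,q)=1}}f(c)+O\big((k+2)^{\omega(q)}E_q\big).
\end{aligned}\tag{2.4}$$
By the Chinese remainder theorem, the two means on the right are unchanged when $q$ is replaced by $P$. On summing over $\mathbf r,\mathbf s$ as in (2.2), they become the two means in Lemma 1.

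At most $4^{k\omega(q)}$ pairs $\mathbf r,\mathbf s$ give the same $q$. With $K=4^k(k+2)$, the total error in either sum is therefore
$$\ll\sum_{q\le D^2}K^{\omega(q)}E_q\ll\Bigg(N\log N\prod_{p\mid P}\Big(1+\frac{K^2}{p-1}\Big)\Bigg)^{1/2}\Bigg(\sum_{q\le D^2}E_q\Bigg)^{1/2},\tag{2.5}$$
by Cauchy's inequality and the trivial bound $E_q\ll N\log N/\varphi(q)$. The product is $\ll(\log N)^{K^2}$ by Mertens' estimate $\sum_{p\le N}1/p=\log\log N+O(1)$. Taking $C=K^2+2$ in (2.1) shows that (2.5) is $o(N)$. This gives:

**Lemma 2.** *Suppose that (1.5) and (2.1) hold and that $WD^2\le N^\theta$. Then, uniformly in the coefficients $y$ and for $1\le i\le k$,*
$${\sum}^*\nu(n)=\frac NW I+o(N),\qquad {\sum}^*\varpi(n+h_i)\nu(n)\ge(1-\varepsilon)\frac N{\varphi(W)}J_i+o(N).\tag{2.6}$$

## 3. Proof of (0)

Fix an integer $m\ge1$; the case $m=1$ suffices for (0). Consider
$$S={\sum}^*\Big(\sum_{i=1}^k\varpi(n+h_i)-m\log3N\Big)\nu(n).$$
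If $N$ is large and $S>0$, then for some $n\in(N,2N]$ at least $m+1$ of the numbers $n+h_i$ are prime. By Lemma 2,
$$S\ge\frac NW\Big\{(1-\varepsilon)\frac W{\varphi(W)}\sum_{i=1}^kJ_i-mI\log3N\Big\}+o(N\log N).\tag{3.1}$$

Take $\varepsilon=\frac12$, $R=N^{\theta/7}$ and $D=R^3$, so that $WD^2\le N^\theta$ for large $N$. Let
$$g(x)=\Big(1+k\frac{\log x}{\log R}\Big)^{-1}\quad(1\le x\le R),\qquad g(x)=0\quad(x>R),$$
and put
$$A=\sum_rg(r)\beta(r),\qquad B=\sum_rg(r)^2\beta(r),\qquad \ell=\lceil kB/A\rceil.\tag{3.2}$$
Since $1\le B\le A$, we have $1\le\ell\le k$. We choose
$$y(\mathbf r)=\begin{cases}g(r_1)\cdots g(r_\ell)&\text{if }r_1\cdots r_\ell\le R^3\text{ and }r_j=1\text{ for all }j>\ell,\\0&\text{otherwise.}\end{cases}\tag{3.3}$$
This satisfies (1.5). The dependence of $\ell$ on $N$ does no harm, because Lemma 2 is uniform in $y$. From (1.7),
$$1\le I\le B^\ell.\tag{3.4}$$

In $J_1$ we keep only the terms with $r_2\cdots r_\ell\le R^2$. For these, the restriction $r_1\cdots r_\ell\le R^3$ holds whenever $g(r_1)\ne0$, so the sum over $r_1$ produces the full factor $A$. The indicator of the condition $r_2\cdots r_\ell\le R^2$ is at least $1-\log(r_2\cdots r_\ell)/(2\log R)$. Using $g(r)\log r\le(\log R)/k$, and then $\ell-1<kB/A$, we obtain
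$$\begin{aligned}
J_1&\ge A^2\sum_{r_2,\dots,r_\ell}\Big(1-\sum_{j=2}^\ell\frac{\log r_j}{2\log R}\Big)\prod_{j=2}^\ell g(r_j)^2\beta(r_j)\\
&\ge A^2\Big(B^{\ell-1}-(\ell-1)\frac A{2k}B^{\ell-2}\Big)\ \ge\ \frac12A^2B^{\ell-1}.
\end{aligned}\tag{3.5}$$
By symmetry $J_1=\dots=J_\ell$, and the remaining $J_i$ are non-negative. Since $\ell\ge kB/A$, (3.4) and (3.5) give
$$\sum_{i=1}^kJ_i\ge\frac12kA\,B^\ell\ge\frac12kA\,I.\tag{3.6}$$

Only a lower bound for $A$ is now needed. Group the integers $n\le R$ according to $r=(n,P)$. Each member of a group is $r$ times an integer composed of primes dividing $Wr$. The sum of $1/n$ over the group is therefore at most
$$\frac1r\cdot\frac{Wr}{\varphi(Wr)}=\frac W{\varphi(W)\varphi(r)}\le\frac W{\varphi(W)}\beta(r),$$
by (1.2). As $g$ is non-increasing, we find that
$$\frac W{\varphi(W)}A\ge\sum_{n\le R}\frac{g(n)}n\ge\int_1^Rg(x)\frac{dx}x=\frac{\log(k+1)}k\log R.\tag{3.7}$$

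Inserting (3.6) and (3.7) into (3.1), and recalling that $I\ge1$, we arrive at
$$S\ge\frac{IN\log N}W\Big\{\frac\theta{28}\log(k+1)-m+o(1)\Big\}.\tag{3.8}$$
The Bombieri–Vinogradov theorem allows $\theta=7/15$. With this value, $S>0$ for all large $N$ as soon as $k\ge e^{60m}$.

Admissible sets of every size exist. Indeed, $\{k!,\,2\cdot k!,\dots,k\cdot k!\}$ occupies one class modulo each $p\le k$, and has too few elements to cover the classes modulo any $p>k$. We have thus proved:

**Theorem.** *Let $m\ge1$, and let $\{h_1,\dots,h_k\}$ be admissible with $k\ge e^{60m}$. For every sufficiently large $N$ there is an $n\in(N,2N]$ such that at least $m+1$ of the numbers $n+h_i$ are prime. In particular,*
$$\liminf_{n\to\infty}(p_{n+m}-p_n)<\infty,$$
*and (0) holds.*

We add two remarks, not needed for (0), on the two conditional assertions in [3, §3].

1) The first assertion is that gaps are bounded infinitely often if (2.1) holds with some $\theta>\frac12$. The Theorem gives this unconditionally.

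2) The second is that, if (2.1) holds with some $\theta>\frac{20}{21}$, then infinitely many translates of any admissible 7-tuple contain two primes. In particular, $p_{n+1}-p_n\le20$ infinitely often. This also follows from (3.1). Take $k=7$, $m=1$ and $D=N^\delta$, where $\frac{10}{21}<\delta<\frac\theta2$. Fix $\varepsilon$ with $(1-\varepsilon)\frac{21}{10}\delta>1$, and choose
$$y(\mathbf r)=\max\Big(0,\,1-\frac{\log(r_1\cdots r_7)}{\log D}\Big).$$

For this numerical statement we do use an asymptotic formula. Regard $\beta$ as a multiplicative function supported on the square-free integers prime to $W$. Then $\beta(n)=\sum_{de=n}\gamma(d)/e$, where $\gamma$ is multiplicative and $\sum_j\gamma(p^j)z^j=(1+\beta(p)z)(1-z/p)$. Since $\beta(p)=1/p+O(p^{-2})$, the series $\sum\gamma(d)$ converges absolutely. Dominated convergence and (1.2) give
$$\sum_{n\le x}\beta(n)\sim\kappa\log x,\qquad \kappa=\prod_p(1+\beta(p))\Big(1-\frac1p\Big)\ge\frac{\varphi(W)}W.$$
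Thus the measure with mass $\beta(r)/(\kappa\log D)$ at $\log r/\log D$, for each $r\le D$, tends weakly to Lebesgue measure on $[0,1]$. After normalization, $I$ and $J_i$ are integrals of fixed continuous functions against the seventh and eighth powers of this measure. The integral of $(1-t_1-\dots-t_j)^u$ over the unit simplex is $u!/(j+u)!$, whence
$$I\sim\frac{2!}{9!}(\kappa\log D)^7,\qquad J_i\sim\frac14\cdot\frac{4!}{10!}(\kappa\log D)^8.\tag{3.9}$$
Therefore $\sum_iJ_i\sim\frac{21}{10}\kappa I\log D$, and (3.1) gives $S>0$ for large $N$.

## 4. Expository

The outline of the argument is inherited. Detecting primes by the positivity of $S$ is the method of [3] and [4]. The closest earlier work is that of Maynard [6] and, independently, Tao (see [8]). From it come the use of one sieve variable for each $h_i$, the restriction to a class modulo $W$, the shape of the forms $I$ and $J_i$, and the choice of a truncated product of reciprocals of linear functions, with the truncation controlled by a moment bound. The Theorem is theirs, with a better constant than $60$. Bounded gaps were first obtained by Zhang [10].

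Several smaller steps are also standard. Prescribing the diagonal coefficients $y$ goes back to Selberg, and was applied to (0) in [2]. For $k=1$ our $X_{\mathbf r}$ are normalized Ramanujan sums, whose connection with Selberg's sieve is developed in [7] and [9]. Modelling divisibility by independent variables is classical [5]. The use of Cauchy's inequality in (2.5) is as in [2, Lemma 2], and the grouping behind (3.7) is familiar from the Brun–Titchmarsh theorem.

Two devices are, to our knowledge, new in this problem.

The first is the experiment of Section 1, together with the definition (1.6). For a given large $p$, the events $p\mid n+h_i$ exclude one another, so they are not independent. In [6, §5] this dependence is handled by $k(k-1)$ auxiliary Möbius summations, and the two quadratic forms require different changes of variables, which must then be compared. In [8, §4] it is handled by multiple Fourier integrals and an Euler product near the pole of $\zeta$. We instead enlarge each event, by probability $\alpha_p-1/p=O(p^{-2})$, so that the enlarged events are exactly independent. The weight becomes an average of squares rather than a single square, which is equally good for a positivity argument. Since only a lower bound is wanted for the sum over primes, the whole cost is the convergent product in (1.2). Both forms are then read off from the one identity (1.4).

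The second is the choice of $\ell$ in (3.2). The usual procedure fixes the number of variables, converts the sums into integrals, and adjusts the function to suit the truncation. We fix the function and let the unevaluated sums decide how many variables are used. The inequality $\ell-1<kB/A$ ensures that truncation loses at most one half in (3.5), while $\ell\ge kB/A$ makes $B$ cancel in (3.6). Neither an estimate for $B$ nor an upper bound for $A$ is required. The unbounded gain comes from $\int_0^k dt/(1+t)=\log(k+1)$ in (3.7).

As a result, the proof of (0) dispenses with the double contour integral and zero-free region used for the main terms in [3], the average of the singular series in [3] and [4], the mean value theorems for multiplicative functions in [2] and [6], the Fourier analysis in [8], and the passage to a variational problem in [6] and [8]. The Bombieri–Vinogradov theorem remains, as it does in all of those proofs. It enters only at (2.5), and, as in [6], any positive $\theta$ would serve.
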